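\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Th}{\mathfrak{T}}
\newcommand{\TT}{\tilde{\mathfrak{T}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}

\title[Model completion of modules]{A direct proof of the model completion
theorem for modules over finitely generated commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Kamensky's theorem that modules over a finitely
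  generated commutative algebra, with sorts for the base field and its
  Grassmannians, have a model completion that eliminates quantifiers. A
  quantifier over the module is removed by one explicit equivalence. Besides
  linear algebra, the proof uses only compactness, Hilbert's basis theorem
  and quantifier elimination for algebraically closed fields. The description
  of types and $\omega$-stability are recovered as consequences.
\end{abstract}

\maketitle

\section{Introduction}

A module over a finitely generated commutative $K$-algebra $\A$ is a vector
space with finitely many commuting operators. If every element of $\A$ is
named in the language, these modules have a model completion by the work of
Eklof and Sabbagh~\cite{ES}. If $K$ is a sort, a formula can also quantify
over the coefficients of an equation, and so speak about families of ideals.
Kamensky~\cite{Kam} showed that a model completion still exists, once linear
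dependence is recorded by maps to the Grassmannians of $K$. Its models are
the sufficiently large injective modules over algebraically closed fields.

Our purpose is to give a simpler proof of this theorem. The argument
in~\cite{Kam}, which is the only one we know of, extends an arbitrary
substructure to a good one by means of Pl\"ucker coordinates and
$GL_k$-torsors. It then classifies the quantifier free types over good
substructures, and realises them. The axioms are first order by the degree
bounds of Hermann~\cite{Her} and van den Dries--Schmidt~\cite{DS}, which are
quoted. Models are obtained by embedding a product over all ideals of $\A$
into an injective module.

We need none of these steps. Eliminating a quantifier $\exists x$ over the
module comes down to one question: when is a given finite dimensional space
of linear equations exactly the set of equations of that size which some $x$
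satisfies? Clearly the equations must not be contradictory, and the space
must contain all of its consequences of that size. We show that these two
conditions are first order (Lemma~\ref{lem:bound}) and sufficient
(Lemma~\ref{lem:generic}). Models are given by the single formula
$\Hom_K(\A,V)$.

The language and the axioms are Kamensky's, and Lemma~\ref{lem:scalar} is a
condensed form of his reduction of formulas in~\cite[\S2]{Kam}. The other
tools are classical, and we prove what we use of them. Lemma~\ref{lem:bound}
is a form of the degree bounds, obtained from Buchberger's
criterion~\cite{Buch} by compactness; to our recollection, this way of
getting bounds appears in Weispfenning~\cite{Wei}. Pierce~\cite{Pie} uses a
related finite test for commuting derivations. Lemma~\ref{lem:generic} adapts
the maximal rank argument for linear spaces of matrices (cf.~\cite{Fla}), and
$\Hom_K(\A,V)$ is the usual coinduced module.

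After recalling the theory, we treat the quantifiers over the field and the
Grassmannians, which also settles the case with no operators. The last
section contains the general case. The main results are
Theorem~\ref{thm:qe} and Corollary~\ref{cor:main}.

\subsection{The language and the theory of modules}

Fix $n\ge0$ and an ideal
$I=(h_1,\dots,h_s)\subseteq\mathbb{Z}[T_1,\dots,T_n]$. The language has sorts
$K$, $M$ and $G^i$ for $i>0$. Its symbols, and the axioms of the theory
$\Th=\Th_I$, are as follows.
\begin{itemize}
  \item $K$ is a field, $M$ is a $K$-vector space, and $T_1,\dots,T_n$ are
    commuting linear operators on $M$ satisfying the relations in $I$.
  \item The map $\pi\colon K^{i^2}\to G^i$ is onto, and identifies two square
    matrices exactly when they have the same row space. We regard $\pi(X)$ as
    the row space of $X$.
  \item The map $D\colon M^i\to G^i$ is given by
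    $D(\bar v)=\{\bar z\in K^i:\sum z_jv_j=0\}$.
  \item For each quantifier free field formula $\theta(X_1,\dots,X_k,\bar c)$,
    where the $X_j$ are square matrices of variables, there is a predicate
    $P_\theta(p_1,\dots,p_k,\bar c)$. It holds when $\theta(\bar X,\bar c)$
    holds for some matrices $X_j$ with row spaces $p_j$.
\end{itemize}
A model is thus given by a pair $(K,M)$, where $M$ is a module over
$\A=R/IR$ and $R=K[T_1,\dots,T_n]$.

\begin{remark}\label{rmk:P}
  If $K$ is not algebraically closed, we evaluate $P_\theta$ after extending
  scalars to its algebraic closure. This is a first order condition, by
  quantifier elimination for algebraically closed fields. The convention is
  not stated in~\cite{Kam}, but it is forced if the structure is to embed in
  one with an algebraically closed field. For instance, with witnesses taken
  in $K$, the sentence $P_{y^2=2}(\pi(1))$ would fail over $\mathbb{Q}$ and
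  hold over every algebraically closed extension. The convention has no
  effect on the theory $\TT$ below.
\end{remark}

\begin{notation}
  $R_d$ is the space of polynomials of total degree at most $d$. In formulas,
  an element of $R_d$ stands for the tuple of its coefficients. For a tuple
  $\bar v$ in $M$, we write $\bar v^{(d)}$ for the list of all $\nu v_j$,
  where $\nu$ is a monomial of degree at most $d$. A formula is \emph{scalar}
  if it has no quantifier over $M$. It may have free variables of any sort.
\end{notation}

\section{Scalar formulas and the case $n=0$}

A scalar formula sees its module variables only through finitely many linear
combinations, and all the relations among those are recorded by one value of
$D$. This gives the following lemma, for any $n$.

\begin{lemma}\label{lem:scalar}
  Let $\varphi(\bar p,\bar v,\bar c)$ be a scalar formula, with $\bar p$ in
  the Grassmannians, $\bar v$ in $M$ and $\bar c$ in $K$. For every large
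  enough $d$ there is $\theta$ such that
  \[
    \varphi(\bar p,\bar v,\bar c)\iff
    P_\theta\bigl(\bar p,D(\bar v^{(d)}),\bar c\bigr)
  \]
  in all models of $\Th$ with $K$ algebraically closed. (If $\bar v$ is
  empty, the term $D(\bar v^{(d)})$ is omitted.)
\end{lemma}

\begin{proof}
  Terms of sort $K$ involve only field variables. For large $d$, each term of
  sort $M$ in $\varphi$ can be written as $\sum a_ju_j$, where
  $\bar u=\bar v^{(d)}$ and the $a_j$ are field terms. Replace each
  Grassmannian variable, free or bound, by $\pi(X)$ for a new matrix $X$ of
  field variables. Let $Y$ be any matrix with $\pi(Y)=D(\bar u)$.

  An equation $\sum a_ju_j=0$ says that $\bar a$ is in the row space of $Y$,
  and this is a field formula. Hence $\bar z\in t$ is expressed by a field
  formula for each Grassmannian term $t$, since $t$ has the form $\pi(\dots)$
  or $D(\dots)$. The same follows for equalities between such terms, for the
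  predicates $P_\eta$ applied to them, and so for $\varphi$. Eliminating
  quantifiers in the field, we get a quantifier free $\theta$ such that
  $\varphi(\bar p,\bar v,\bar c)\iff\theta(\bar X,Y,\bar c)$ whenever
  $\pi(X_j)=p_j$ and $\pi(Y)=D(\bar u)$. Since $\pi$ is onto, this $\theta$
  is as required.
\end{proof}

To eliminate all quantifiers it is therefore enough, by induction on formulas,
to show that $\exists x\in M\,\varphi$ is equivalent to a scalar formula
whenever $\varphi$ is scalar. Without operators this is immediate. We record
the result (\cite[\S2]{Kam}; see also~\cite{Kuz}), although it is not used
later.

\begin{prop}
  For $n=0$, the theory $\Th_0$ eliminates quantifiers once we add that $K$
  is algebraically closed and fix $\dim M\in\mathbb{N}\cup\{\infty\}$.
\end{prop}

\begin{proof}
  Consider $\exists x\,P_\theta(\bar p,D(x,\bar v),\bar c)$. The existence of
  a witness in the span of $\bar v$ is expressed by quantifying over its
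  coefficients. Every $x$ outside the span has
  $D(x,\bar v)=0\oplus D(\bar v)$, and there is such an $x$ exactly when the
  rank of $\bar v$ is less than $\dim M$. Both cases are scalar.
\end{proof}

\section{The general case}

We start with the condition that defines the model completion.

\begin{definition}\label{def:big}
  A finite system of equations $f_ix=v_i$, with $f_i\in\A$ and $v_i\in M$, is
  \emph{compatible} if $\sum t_if_i=0$ implies $\sum t_iv_i=0$ for all
  $t_i\in\A$. The module $M$ is \emph{big} if for every compatible system,
  all $g_1,\dots,g_k\in\A$ ($k\ge0$) outside the ideal $J$ generated by the
  $f_i$, and every finite dimensional subspace $U\subseteq M$, the system has
  a solution $x\in M$ with $g_jx\notin U$ for all $j$.
\end{definition}

This is the condition of~\cite[\S3]{Kam}. Allowing a different subspace for
each $g_j$ changes nothing, as we may take their sum, and $g_jx\notin U$ can
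be written $D(g_jx,\bar u)=0$ for a basis $\bar u$ of $U$. Let $\TT$ say, in
addition to $\Th$, that $K$ is algebraically closed and $M$ is big. We have to
prove that $\TT$ is a first order theory, that it eliminates quantifiers, and
that every model of $\Th$ embeds in one of its models.

For the first two tasks we lift all coefficients to $R$, and include the
equations $h_jx=0$ in every system. We identify an equation $fx=v$ with the
pair $(f,v)\in R\oplus M$, and $M$ with $0\oplus M$. Given equations
$w_i=(f_i,v_i)$, $1\le i\le m$, put
\[
  J=\sum Rf_i,\qquad W=\sum Rw_i,\qquad W_e=\sum R_ew_i .
\]
A solution of the system solves every equation in $W$. The system is
compatible exactly when $W\cap M=0$, and the meaning of $g\notin J$ is
unchanged. For fixed $e$, and $f_i$ of bounded degree, we can quantify over
$W_e$ using only field variables. The next lemma allows us to replace $W$ by
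$W_e$.

\begin{lemma}\label{lem:bound}
  For all $m$ and $d$ there is $e$ such that, in every model of $\Th$ and for
  all $w_1,\dots,w_m\in R_d\oplus M$,
  \[
    W_e\cap M=0\quad\Longrightarrow\quad W\cap(R_d\oplus M)\subseteq W_e .
  \]
\end{lemma}

\begin{proof}
  Order the monomials by degree, and then lexicographically. This order
  respects multiplication, and each monomial has finitely many predecessors.
  By the leading term, or leading monomial, of $(f,v)$ with $f\ne0$ we mean
  that of $f$.

  Suppose that $b_1,\dots,b_r\in R\oplus M$ have as leading terms the
  monomials $\mu_1,\dots,\mu_r$, and let $B=\sum Rb_i$. Write $B_{\le\mu}$
  for the $K$-span of the finitely many $\nu b_i$ with $\nu$ a monomial and
  $\nu\mu_i\le\mu$, and define $B_{<\mu}$ likewise. Buchberger's condition is
  \begin{equation}\label{eq:S}
    \frac{\mu_{ij}}{\mu_i}\,b_i-\frac{\mu_{ij}}{\mu_j}\,b_j\in B_{<\mu_{ij}}
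    \quad\text{for all $i,j$, where }\mu_{ij}=\lcm(\mu_i,\mu_j).
  \end{equation}
  It implies that
  \begin{equation}\label{eq:G}
    \text{every non-zero $w\in B$ has a leading monomial $\mu$, and
    $w\in B_{\le\mu}$.}
  \end{equation}
  Indeed, take the least $\mu$ with $w\in B_{\le\mu}$, so that
  $w\notin B_{<\mu}$. Multiplying~\eqref{eq:S} by monomials shows that all
  the $\nu b_i$ with $\nu\mu_i=\mu$ are congruent modulo $B_{<\mu}$. Hence
  $w\in c\nu b_i+B_{<\mu}$ for one of them and some $c\in K^\times$, and the
  leading monomial of $w$ is $\mu$.

  Let $\delta$ be the largest monomial in $R_d$. For each integer $k\ge0$ and
  finite list of monomials $\bar\mu$, the following is a first order
  statement $\chi_{k,\bar\mu}$ about $w_1,\dots,w_m$:
  \begin{quote}
    either $W_k\cap M\ne0$, or there are $b_1,\dots,b_r\in W_k$ with leading
    terms $\bar\mu$ such that \eqref{eq:S} holds and
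    $w_1,\dots,w_m\in B_{\le\delta}$.
  \end{quote}
  Any $w_1,\dots,w_m\in R_d\oplus M$ satisfy one of these statements. This is
  clear if $W\cap M\ne0$. Otherwise, by Hilbert's basis theorem, we can
  choose $b_1,\dots,b_r\in W$ with leading terms $\mu_1,\dots,\mu_r$ such
  that the leading monomial $\mu$ of any non-zero $w\in W$ has the form
  $\nu\mu_i$. Subtracting a suitable $c\nu b_i$ from $w$ leaves $0$ or an
  element of $W$ with a smaller leading monomial, so $w\in B_{\le\mu}$ by
  induction. Applying this to the $w_i$ and to the differences
  in~\eqref{eq:S} gives $\chi_{k,\bar\mu}$ for large $k$.

  By compactness, finitely many of the $\chi_{k,\bar\mu}$, say with
  $k\le k_0$, cover all such tuples in all models of $\Th$. Put $e=k_0+d$. If
  $W_e\cap M=0$, the second alternative holds for some $k\le k_0$. Then
  $W=B$, and~\eqref{eq:G} gives
  $W\cap(R_d\oplus M)\subseteq B_{\le\delta}\subseteq W_e$.
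\end{proof}

\begin{cor}\label{cor:fo}
  $\TT$ is a first order theory.
\end{cor}

\begin{proof}
  By the lemma, a system of $m$ equations of degree at most $d$ is compatible
  if and only if $W_e\cap M=0$. In that case, an element $g\in R_d$ lies in
  $J$ if and only if it lies in $\sum R_ef_i$, since $g\in J$ means that
  $(g,v)\in W$ for some $v$. So bigness is expressed by one sentence for each
  choice of $m$, $d$, the number of $g_j$, and the number of vectors spanning
  $U$.
\end{proof}

The axioms provide finitely many inequations at a time. To prescribe a value
of $D$ we need one for every $g\in R_d\setminus J$. A solution of maximal rank
satisfies them all.

\begin{lemma}\label{lem:generic}
  In a model of $\TT$, let a compatible system, a degree $d$ and a finite
  dimensional subspace $U\subseteq M$ be given. Then the system has a
  solution $x$ such that every equation in $R_d\oplus U$ solved by $x$ lies
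  in $W$.
\end{lemma}

\begin{proof}
  Choose a solution $x$ for which $r=\dim\,(R_dx+U)/U$ is largest, and
  $a_1,\dots,a_r\in R_d$ with the $a_ix$ independent modulo $U$. Let
  $g\in R_d$ and $gx\in U$. If $g\in J$, then $(g,v)\in W$ for some $v$, and
  $v=gx$ because $x$ is a solution. This is what we want.

  Suppose that $g\notin J$. Since $M$ is big, there is a solution $y$ with
  $gy\notin R_dx+U$. For every $\lambda\in K$, the element
  $x_\lambda=(1-\lambda)x+\lambda y$ is also a solution. The vectors
  \[
    a_1x_\lambda,\ \dots,\ a_rx_\lambda,\ gy
  \]
  are independent modulo $U$ at $\lambda=0$. In a basis of
  $(R_dx+R_dy+U)/U$, some maximal minor of their coordinates is therefore a
  non-zero polynomial in $\lambda$. As $K$ is infinite, they are independent
  modulo $U$ for some $\lambda\ne0$. But $gx_\lambda\equiv\lambda gy$ modulo
  $U$, so $x_\lambda$ contradicts the maximality of $r$.
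\end{proof}

\begin{thm}\label{thm:qe}
  $\TT$ eliminates quantifiers.
\end{thm}

\begin{proof}
  By Lemma~\ref{lem:scalar}, it suffices to find a scalar equivalent of
  \[
    \exists x\,P_\theta\bigl(\bar p,D(x^{(d)},\bar u),\bar c\bigr),
  \]
  where $\bar u=(u_1,\dots,u_l)$ are module terms not involving $x$, and
  $d\ge\deg h_j$ for all $j$. This formula is equivalent to
  \[
    \exists Y\,\Bigl(P_\theta(\bar p,\pi(Y),\bar c)\ \wedge\
    \exists x\;D(x^{(d)},\bar u)=\pi(Y)\Bigr),
  \]
  so only the last conjunct needs attention.

  View a row vector as $z=(f,\bar a)\in R_d\oplus K^l$, and let $\hat z$ be
  the equation $(f,-\sum a_ju_j)$. Then $z\in D(x^{(d)},\bar u)$ if and only
  if $x$ solves $\hat z$. Form the system consisting of the $\hat z$, for $z$
  a row of $Y$, and the $(h_j,0)$. We claim that
  \begin{equation}\label{eq:main}
    \exists x\;D(x^{(d)},\bar u)=\pi(Y)\iff
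    W\cap M=0\ \wedge\ \forall z\,\bigl(\hat z\in W\to z\in\pi(Y)\bigr).
  \end{equation}
  An element $x$ as on the left solves the system, hence every equation in
  $W$, and both conditions on the right follow. Conversely, assume these
  conditions, and take $x$ from Lemma~\ref{lem:generic}, with $U$ the span of
  $\bar u$. Since $x$ is a solution, $\pi(Y)\subseteq D(x^{(d)},\bar u)$. If
  $z\in D(x^{(d)},\bar u)$, then $\hat z\in W$ by the choice of $x$, and so
  $z\in\pi(Y)$. This proves~\eqref{eq:main}.

  By Lemma~\ref{lem:bound}, we may replace $W$ by $W_e$ throughout the right
  side of~\eqref{eq:main}, with $e$ independent of the model and of the
  values of $Y$ and $\bar u$. The result is a scalar formula.
\end{proof}

It remains to produce models.

\begin{claim}\label{clm:embed}
  Every model $(K,M)$ of $\Th$ embeds in a model of $\TT$.
\end{claim}

\begin{proof}
  Extension of scalars to the algebraic closure is an embedding: it commutes
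  with row spaces and kernels, hence with $\pi$ and $D$, and it respects
  $P_\theta$ by Remark~\ref{rmk:P}. So assume that $K$ is algebraically
  closed. Take a vector space $V\supseteq M$ of uncountable dimension, and
  put
  \[
    H=\Hom_K(\A,V),\qquad (ax)(t)=x(ta).
  \]
  The map $v\mapsto(t\mapsto tv)$ is $\A$-linear and injective, so it embeds
  $(K,M)$ in $(K,H)$. We check that $H$ is big, in the notation of
  Definition~\ref{def:big}.

  Given a compatible system in $H$, the rule
  $x(\sum t_if_i)=(\sum t_iv_i)(1)$ is a well defined linear map
  $x\colon J\to V$. Any linear extension of it to $\A$ is a solution, because
  \[
    (f_ix)(t)=x(tf_i)=(tv_i)(1)=v_i(t).
  \]
  Both $\A$ and $V_0=x(J)+\{u(1):u\in U\}$ have countable dimension. So we
  can choose the extension to send a basis of a complement of $J$ to vectors
  independent modulo $V_0$. For every $g\notin J$ we then have
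  $(gx)(1)=x(g)\notin V_0$, and hence $gx\notin U$.
\end{proof}

\begin{cor}[Kamensky]\label{cor:main}
  $\TT$ is the model completion of $\Th_I$.
\end{cor}

\begin{proof}
  By Corollary~\ref{cor:fo}, $\TT$ is a first order extension of $\Th$. Its
  union with the diagram of any model of $\Th$ is consistent by
  Claim~\ref{clm:embed}, and complete by Theorem~\ref{thm:qe}.
\end{proof}

This finishes the proof. We end by recovering the statements of~\cite{Kam}
about injective modules and types.

\begin{remark}
  A compatible system amounts to a homomorphism from a finitely generated
  ideal of $\A$ to $M$, and a solution to an extension of it to $\A$. Baer's
  criterion says that $M$ is injective exactly when every homomorphism from
  an ideal extends in this way. As $\A$ is Noetherian, injectivity is
  therefore the case $k=0$ of Definition~\ref{def:big}, as observed
  in~\cite{Kam}. By Lemma~\ref{lem:bound}, the models of $\Th$ with $M$
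  injective form an elementary class.
\end{remark}

Let $N_0=(K_0,M_0)$ be a model of $\Th$ contained in a model $(K,M)$ of
$\TT$, and let $x\in M$. Write $KM_0$ for the $K$-span of $M_0$. The equations
in $R\oplus KM_0$ solved by $x$ form an $R$-module isomorphic to an ideal of
$R$. It is therefore the module $W$ of a finite system
\begin{equation}\label{eq:pres}
  f_ix=\sum_j a_{ij}v_j\qquad(1\le i\le m),
\end{equation}
with $f_i\in R_d$, $a_{ij}\in K$ and $v_j\in M_0$. Let $\bar c$ list the
$a_{ij}$ and the coefficients of the $f_i$.

\begin{claim}[Description of types]
  The type over $N_0$ of a tuple from $K$ is determined by its field type
  over $K_0$. The type of $x$ over $N_0$ is determined by $m$, $d$, $\bar v$
  and the field type of $\bar c$ over $K_0$.
\end{claim}

\begin{proof}
  Apply Theorem~\ref{thm:qe} and Lemma~\ref{lem:scalar}. In a formula over
  $N_0$ whose free variables are in $K$, the parameters then enter only
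  through elements of $K_0$ and row spaces of matrices over $K_0$. This gives
  the first assertion. Likewise, the type of $x$ is determined by the types
  over $N_0$ of the subspaces $D(x^{(d')},\bar u)$, for $d'\ge d$ and
  $\bar u$ in $M_0$. In the notation of the proof of Theorem~\ref{thm:qe},
  such a subspace is $\{z:\hat z\in W\}$. The system~\eqref{eq:pres} is
  compatible, so by Lemma~\ref{lem:bound} this subspace is defined from
  $\bar c$, $\bar v$ and $\bar u$ by a formula that depends only on $m$, $d$,
  $d'$ and the lengths of the tuples. Now use the first assertion for
  $\bar c$.
\end{proof}

\begin{cor}
  $\TT$ is $\omega$-stable.
\end{cor}

\begin{proof}
  Over a countable model there are countably many choices for the data in the
  claim, and each $G^i$ is a definable image of a power of $K$.
\end{proof}

\end{document}
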